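\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Splits, Cut Ranks, and the Index Coding Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arbabjolfaei and Kim determined the index coding capacity region of a generalized lexicographic product, in which all vertices of a part interact with the other parts in the same way. This uniformity is removed here. Each part may send side information from one arbitrary subset of its vertices and receive it at another. The capacity region is expressed exactly through those of the connectivity graph and of the parts, each enlarged by a single vertex. In particular, capacity decomposes along every split of a directed graph. Splits and one-way cuts are then shown to be the only cut patterns with this property. For every other pattern, there are two parts that have equal broadcast rates with every test graph of bounded order and polynomially bounded message lengths, but different rates with some larger graph. Both results concern unrestricted, possibly nonlinear, codes.
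\end{abstract}

\section{Introduction}

In an index coding problem, a sender holds a message $x_v\in\{0,1\}^{t_v}$ for each vertex $v$ of a finite loopless directed graph $G=(V,E)$. Receiver $v$ wants $x_v$ and already has $x(A_v)=(x_u:u\in A_v)$, where $A_v=\{u:(u,v)\in E\}$. We say that $v$ \emph{sees} the vertices of $A_v$. A $(\tv,r)$ \emph{index code} maps the messages to $r$ bits from which every receiver, using its side information, always recovers its message. The \emph{capacity region} $\Cr(G)$ is the closure of the set of nonnegative tuples $\Rv\le\tv/r$ obtained from such codes. It is convenient to describe it by the \emph{weighted broadcast rate}
\[
\beta(G,\wv)=\inf\{r>0:\wv/r\in\Cr(G)\},\qquad \wv\in\mathbb R_{\ge0}^V ,
\]
so that $\Cr(G)=\{\Rv\ge0:\beta(G,\Rv)\le1\}$. We write $|\wv|=\sum_v w_v$ and take logarithms to base 2.

The problem goes back to Birk and Kol \cite{BK}. One of the few routes to exact answers on large graphs is to divide the graph into parts. Tahmasbi, Shahrasbi, and Gohari \cite{TSG} settled two parts with one-way interaction. Blasiak, Kleinberg, and Lubetzky \cite{BKL} proved that the broadcast rate is submultiplicative under lexicographic products. Arbabjolfaei and Kim \cite{AK} extended both works by finding the capacity region of the generalized lexicographic product $G_0\circ(G_1,\dots,G_m)$, in which each arc $(k,l)$ of $G_0$ is replaced by all arcs from $G_k$ to $G_l$. In our notation, their theorem reads
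\begin{equation}\label{eq:AK}
\beta\bigl(G_0\circ(G_1,\dots,G_m),(\wv_1,\dots,\wv_m)\bigr)
=\beta\bigl(G_0,(\beta(G_1,\wv_1),\dots,\beta(G_m,\wv_m))\bigr).
\end{equation}
To our knowledge, this has remained the most general exact product formula for unrestricted codes. It requires that the vertices of a part be indistinguishable from outside, which already fails for two pentagons sharing a vertex.

More is known for scalar linear codes. Dau and Chee \cite{DC} computed the minrank across a cut vertex, Arunachala and Rajan \cite{AR} studied a groupcast version of the product, and the recent work \cite{TW} computes minrank over a finite field through small separators. In network coding, the replacement of components by equivalent ones was studied in \cite{HEJ}, and rules for combining rate regions in \cite{LWW}.

This paper determines how far exact decomposition extends. Theorem~\ref{thm:product} generalizes \eqref{eq:AK} to parts with arbitrary sets of input and output vertices. It covers every cut whose two adjacency matrices, one for each direction, have rank one. These cuts are the \emph{splits} of Cunningham \cite{Cun}. It is natural to hope for a similar formula for any cut of bounded rank, with a larger gadget standing in for the other side. Theorem~\ref{thm:dichotomy} shows that this fails for every remaining two-way pattern, already for ranks two and one.

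The proof of Theorem~\ref{thm:product} passes to storage codes, where the length of the auxiliary message turns out to be the mutual information across the cut. Its converse uses the strong functional representation lemma \cite{LE} where \cite{AK} uses a covering argument. The proof of Theorem~\ref{thm:dichotomy} is a dimension count. Using pairs of random variables with nonextractable mutual information \cite{Rom,MM}, we show that any other cut can compare arbitrarily many real parameters of its two sides. A test graph of bounded order has too few parameters to do the same.

Section~\ref{sec:main} states the results and Section~\ref{sec:ex} gives examples. Section~\ref{sec:storage} recalls the description of $\beta$ by storage codes. Sections~\ref{sec:pf1} and~\ref{sec:pf2} prove the two theorems, and Section~\ref{sec:end} lists what remains open. Two constructions are deferred to the Appendices.

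\section{Main Results}\label{sec:main}

\subsection{Ported Products of Graphs}

\begin{definition}
A \emph{ported graph} is a directed graph $G_i$ with a set $I_i$ of input vertices and a set $O_i$ of output vertices. The two sets are arbitrary and may overlap. The graph $G_i^+$ is obtained by adding one vertex, the \emph{marker}, which sees $O_i$ and is seen by $I_i$.

Let $G_0$ be a directed graph on $[m]=\{1,\dots,m\}$, and let $G_1,\dots,G_m$ be disjoint ported graphs. The \emph{ported product} $G_0\diamond(G_1,\dots,G_m)$ is their union together with the arcs $O_k\times I_l$ for every $(k,l)\in E(G_0)$.
\end{definition}

The generalized lexicographic product is the case $I_i=O_i=V(G_i)$. If $K_2$ is the graph on two vertices with both arcs, then $K_2\diamond(G_1,G_2)$ is Cunningham's composition of $G_1^+$ and $G_2^+$.

\subsection{Cut Patterns}

\begin{definition}
A \emph{pattern} is a pair $(P,Q)$ of $0/1$ matrices. A \emph{left piece} is a directed graph with nonnegative real vertex weights, in which each vertex may carry an output label (a row index of $P$) and may carry an input label (a column index of $Q$). A \emph{right piece} is defined in the same way with $P$ and $Q$ exchanged.

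For a left piece $L$ and a right piece $F$, the weighted graph $L\bowtie F$ is their disjoint union with the following additional arcs. A vertex of $L$ with output label $i$ is seen by a vertex of $F$ with input label $j$ iff $P_{ij}=1$. A vertex of $F$ with output label $i$ is seen by a vertex of $L$ with input label $j$ iff $Q_{ij}=1$.
\end{definition}

Every cut of every graph has this form, with $P$ and $Q$ its two adjacency matrices. We write $|L|$ for the total weight of $L$, and $\beta(L\bowtie F)$ for the broadcast rate at the given weights. As in the Myhill--Nerode theorem, we say that $L$ and $L'$ \emph{agree on} $F$ if $\beta(L\bowtie F)=\beta(L'\bowtie F)$.

\subsection{Main Results}

\begin{theorem}\label{thm:product}
For $G=G_0\diamond(G_1,\dots,G_m)$ and all weights $\wv_1,\dots,\wv_m$,
\begin{equation}\label{eq:product}
\beta(G,(\wv_1,\dots,\wv_m))=\min_{\sv\in\mathbb R^m_{\ge0}}
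\Bigl\{\beta(G_0,\sv)+\sum_{i=1}^m\bigl[\beta(G_i^+,(\wv_i,s_i))-s_i\bigr]\Bigr\},
\end{equation}
where $s_i$ is the weight of the marker of $G_i^+$. Equivalently, $(\Rv_1,\dots,\Rv_m)\in\Cr(G)$ iff there are $\sv\ge0$ and $r_0,\dots,r_m\ge0$ such that
\[
\sv\in r_0\Cr(G_0),\qquad (\Rv_i,s_i)\in r_i\Cr(G_i^+)\ \ (i\in[m]),\qquad r_0+\sum_{i=1}^m(r_i-s_i)\le1 .
\]
\end{theorem}

Thus a part affects the whole only through a function of one variable, namely its broadcast rate when joined to a single vertex of weight $s$. The next theorem says when such a summary exists. Ranks are taken over the reals.

\begin{theorem}\label{thm:dichotomy}
Let $(P,Q)$ be a pattern.
\begin{enumerate}
\item[(a)] Suppose that $\rk P\cdot\rk Q\le1$. If two left pieces $L,L'$ agree on every one-vertex right piece of weight at most $\max\{|L|,|L'|\}$, then they agree on every right piece.
\item[(b)] Suppose that $\rk P\cdot\rk Q\ge2$. For every $N\ge1$ there are left pieces $L,L'$ and a right piece $F^*$, with unit weights and $n$ vertices in total, such that $L$ and $L'$ do not agree on $F^*$, but agree on every right piece with at most $N$ vertices and weights in $[0,n^N]$.
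\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) excludes every formula, whatever its shape, that recovers $\beta(L\bowtie F)$ from $F$ and from the broadcast rates of $L$ joined to such small gadgets. By symmetry, it also holds with left and right exchanged.
\end{remark}

\begin{remark}
The weights inside $L$ stay fixed during the tests, as they do in \eqref{eq:AK} and \eqref{eq:product}. Without some such convention the question degenerates. For instance, the full capacity region of an undirected graph determines the graph, since $R_u=R_v=1$ is achievable iff $u$ and $v$ are adjacent.
\end{remark}

\section{Examples}\label{sec:ex}

We use that $\beta$ is nondecreasing and $1$-Lipschitz in each weight (Lemma~\ref{lem:basic}). We also use that the broadcast rates of two parts add if the interaction between them is at most one-way, and combine by a maximum if it is complete in both directions \cite{TSG,AK}.

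\subsection{Generalized Lexicographic Products}
Let $I_i=O_i=V(G_i)$ and $\beta_i=\beta(G_i,\wv_i)$. Then $\beta(G_i^+,(\wv_i,s))=\max\{\beta_i,s\}$. The expression in \eqref{eq:product} becomes $\beta(G_0,\sv)+\sum_i(\beta_i-s_i)^+$, which is smallest at $s_i=\beta_i$. This is \eqref{eq:AK}.

\subsection{Cut Vertices}
Let $G$ be the union of directed graphs $H_1,H_2$ with exactly one common vertex $v$. Take for $G_0$ the bidirected path on three vertices. Its middle part is $v$, which is both an input and an output. Its end parts are $H_i-v$, with ports chosen so that $(H_i-v)^+=H_i$. Since $\beta(G_0,(s_1,s,s_2))=\max\{s,s_1+s_2\}$, Theorem~\ref{thm:product} gives
\[
\beta(G,(\wv_1,w_v,\wv_2))=\min_{s_1+s_2=w_v}\bigl\{\beta(H_1,(\wv_1,s_1))+\beta(H_2,(\wv_2,s_2))\bigr\}.
\]
So no code does better than dividing the shared message between the two sides.

\subsection{Rings}
If $G_0$ is a directed cycle, then $\beta(G_0,\sv)=|\sv|-\min_i s_i$. Hence, for arbitrary parts and ports,
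\[
\beta(G,(\wv_1,\dots,\wv_m))=\min_{s\ge0}\Bigl\{\sum_{i=1}^m\beta(G_i^+,(\wv_i,s))-s\Bigr\}.
\]

\subsection{Graphs with Small Prime Components}
A split of $G$ is a representation $G=K_2\diamond(G_1,G_2)$ with at least two vertices in each part. A strongly connected graph on $n\ge3$ vertices can be split repeatedly, in polynomial time, into at most $n-2$ graphs $H_j$ without splits \cite{Cun}. Give the two markers of each split $e$ a common weight $s_e$. By Proposition~\ref{prop:split} below, $\beta(G,\wv)$ is the minimum over $(s_e)$ of $\sum_j\beta(H_j,\cdot)-\sum_e s_e$, where each $H_j$ carries its original and marker weights.

The capacity regions of all graphs on at most five vertices are known polytopes \cite{ABKSW}. Therefore, if every $H_j$ has at most five vertices, $\beta(G,\wv)$ is the value of a linear program with $O(n)$ variables and constraints.

\section{A Storage Code Characterization of the Broadcast Rate}\label{sec:storage}

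A \emph{storage code} for $(G,\tv)$ is a subset of $\prod_v\{0,1\}^{t_v}$ on which each $x_v$ is a function of $x(A_v)$. Let $\alpha(G,\tv)$ be the largest size of such a code, and put
\[
\gamma(G,\wv)=|\wv|-\beta(G,\wv).
\]
The following duality is known in essence \cite{AHLSW,GR,Maz}. We prove the form that we need.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\gamma(G,\wv)=\lim_{k\to\infty}k^{-1}\log\alpha(G,\lceil k\wv\rceil)$.
\item[(b)] $\gamma(G,\cdot)$ is positively homogeneous and superadditive, hence concave. Both $\beta$ and $\gamma$ are nondecreasing and $1$-Lipschitz in each weight.
\item[(c)] If finite random variables satisfy $H(X_v|X(A_v),Z)=0$ for all $v$, then
\[
H(X(V)|Z)\le\gamma\bigl(G,(H(X_v|Z))_{v\in V}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r(\tv)$ be the least length of an index code. This function is subadditive, and increasing one $t_v$ by one increases it by $0$ or $1$. Hence $b(\wv)=\lim_k r(\lceil k\wv\rceil)/k$ exists, is homogeneous and subadditive, is nondecreasing and $1$-Lipschitz in each weight, and satisfies $b(\tv)\le r(\tv)$. Every achievable $\Rv$ has $b(\Rv)\le1$, and every $\Rv$ with $b(\Rv)<1$ is achievable. So $b=\beta(G,\cdot)$, which gives (b).

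An encoder is valid iff all its fibers are storage codes. Translates of a storage code are storage codes. Writing $\alpha=\alpha(G,\tv)$, a union bound shows that $\lceil(|\tv|+1)2^{|\tv|}/\alpha\rceil$ random translates of a largest code cover the whole space with positive probability. Thus
\[
|\tv|-\log\alpha\le r(\tv)\le|\tv|-\log\alpha+\log(|\tv|+2)+1,
\]
which gives (a).

For (c), first let $Z$ be constant. The typical $k$-sequences of $X(V)$, in the sense of \cite{EK}, use only letters of positive probability, so they form a storage code. For any $\delta>0$, a small enough typicality parameter, and large $k$, this code has at least $2^{k(H(X(V))-\delta)}$ words, and its $v$th coordinate takes at most $2^{k(H(X_v)+\delta)}$ values. Now apply (a) and let $\delta\to0$. For general $Z$, condition on its value and use concavity.
\end{proof}

We shall use the following consequences without further comment.
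\begin{itemize}
\item Adding arcs cannot decrease $\gamma$, and a vertex of weight zero can be deleted.
\item $\gamma$ is at most the weight of any vertex set that meets all directed cycles, since those symbols determine the others.
\item With all weights equal to $u$, a directed cycle has $\gamma\ge u$ (repetition), and a bidirected clique on $q$ vertices has $\gamma\ge(q-1)u$ (parity check).
\item $\gamma$ is additive across a cut with no arcs from $V_1$ to $V_2$. Product codes give one inequality. For the other, apply (c) to $X(V_2)$, and to $X(V_1)$ with $Z=X(V_2)$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:product}}\label{sec:pf1}

It is enough to treat a single split.

\begin{proposition}\label{prop:split}
Let $G=K_2\diamond(G_1,G_2)$ and $\gamma_i(\wv_i,s)=\gamma(G_i^+,(\wv_i,s))$. Then
\begin{equation}\label{eq:split}
\gamma(G,(\wv_1,\wv_2))=\max_{s\ge0}\{\gamma_1(\wv_1,s)+\gamma_2(\wv_2,s)-s\},
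\end{equation}
and the maximum is attained in $[0,|\wv_1|]$. Equivalently,
\[
\beta(G,(\wv_1,\wv_2))=\min_{s\ge0}\{\beta(G_1^+,(\wv_1,s))+\beta(G_2^+,(\wv_2,s))-s\}.
\]
\end{proposition}

Indeed, a graph with a chosen vertex $i$ can be written as $H^+$ with marker $i$. Passing to $K_2\diamond(H,G_i)$ substitutes $G_i$ for that vertex. Starting from $G_0$ and doing this for $i=1,\dots,m$ produces $G_0\diamond(G_1,\dots,G_m)$. By \eqref{eq:split}, the value of $\gamma$ for this graph is
\[
\max_{\sv\ge0}\Bigl\{\gamma(G_0,\sv)+\sum_i[\gamma(G_i^+,(\wv_i,s_i))-s_i]\Bigr\}.
\]
Subtracting this from $\sum_i|\wv_i|$ gives \eqref{eq:product}.

We turn to the proposition. In a storage code, the marker symbol is a function of the other symbols, so it never needs more bits than they have together. Hence $\gamma_1(\wv_1,s)$ is constant for $s\ge|\wv_1|$. Since $\gamma_2(\wv_2,s)-s$ is nonincreasing, the maximum is attained as claimed.

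\subsection{Proof of Achievability}
Fix $s$, and let $\mathcal C_i$ be a largest storage code for $G_i^+$ with lengths $\lceil k(\wv_i,s)\rceil$. Its marker symbol is a function $\phi_i(x(O_i))$. For some $c\in\{0,1\}^{\lceil ks\rceil}$, at least $|\mathcal C_1||\mathcal C_2|2^{-\lceil ks\rceil}$ pairs of codewords satisfy
\[
\phi_1(x(O_1))\oplus\phi_2(x(O_2))=c .
\]
Keep these pairs and erase both markers. Distinct pairs remain distinct. A vertex of $I_1$ sees $O_2$ in $G$, so it can compute the erased symbol $\phi_1=c\oplus\phi_2$ and then recover its own symbol as in $\mathcal C_1$. The same holds for $I_2$, and the other vertices never used a marker. We thus have a storage code for $G$. Lemma~\ref{lem:basic}(a) gives ``$\ge$'' in \eqref{eq:split}.

\subsection{Proof of the Converse}
We use the strong functional representation lemma of Li and El~Gamal \cite[Th.~1]{LE}. It states that for finite random variables $U_1,U_2$ there is a finite random variable $Z$, independent of $U_1$, such that $U_2$ is a function of $(U_1,Z)$ and
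\[
H(U_2|Z)\le I(U_1;U_2)+\log(I(U_1;U_2)+1)+4 .
\]

Let $(\Xv_1,\Xv_2)$ be uniform on a largest storage code for $G$ with lengths $\tv=(\tv_1,\tv_2)$. Put $U_i=X(O_i)$, $\iota=I(U_1;U_2)\le|\tv|$, and $s=\iota+\log(\iota+1)+4$. Take $Z$ as above, conditionally independent of $(\Xv_1,\Xv_2)$ given $(U_1,U_2)$.

Place $\Xv_1$ on the vertices of $G_1$ and $U_2$ on its marker. Given $Z$, the marker symbol is a function of $U_1$, which the marker sees. Every other vertex sees the same information as in $G$. By Lemma~\ref{lem:basic}(b) and (c),
\[
\gamma_1(\tv_1,s)\ge H(\Xv_1,U_2|Z)=H(U_1|Z)+H(\Xv_1|U_1,U_2,Z)=H(U_1)+H(\Xv_1|U_1,U_2).
\]
Exchanging the two sides gives $\gamma_2(\tv_2,s)\ge H(U_2)+H(\Xv_2|U_1,U_2)$ with the same $s$. The two lower bounds add up to at least $H(\Xv_1,\Xv_2)+\iota$. Therefore
\[
\log\alpha(G,\tv)\le\gamma_1(\tv_1,s)+\gamma_2(\tv_2,s)-s+\log(|\tv|+1)+4 .
\]
Take $\tv_i=\lceil k\wv_i\rceil$ and use $\gamma_i(\tv_i,s)\le k\gamma_i(\wv_i,s/k)+|V(G_i)|$. Dividing by $k$ and letting $k\to\infty$ gives ``$\le$'' in \eqref{eq:split}. This proves the proposition and Theorem~\ref{thm:product}.

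\section{Proof of Theorem~\ref{thm:dichotomy}}\label{sec:pf2}

\subsection{Proof of Part (a)}
If $P=0$ or $Q=0$, then $\beta(L\bowtie F)=\beta(L)+\beta(F)$, and a test of weight zero reveals $\beta(L)$.

Otherwise both matrices have rank one, so the ones of each fill a rectangle. Call a vertex an output if its output label indexes a nonzero row, and an input if its input label indexes a nonzero column. Then $L\bowtie F=K_2\diamond(L,F)$. Moreover, $L^+$ is $L$ joined to a one-vertex right piece that is both an input and an output. Proposition~\ref{prop:split} now gives the claim.

\subsection{Proof of Part (b)}
We need two constructions, which are given in Appendices~\ref{app:compare} and~\ref{app:menu}. The first shows that the cut can compare two vectors of any dimension.

\begin{lemma}\label{lem:compare}
Let $\rk P\cdot\rk Q\ge2$, $d\ge1$, and $D=[-1,1]^d$. There are left pieces $S(\theta)$ and right pieces $T(\sigma)$, $\theta,\sigma\in D$, with fixed graphs and labels and with weights that are rational affine functions of the parameter, and there are rational affine functions $\lambda,\mu$, such that
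\[
\Phi(\theta,\sigma)=\gamma(S(\theta)\bowtie T(\sigma))-\lambda(\theta)-\mu(\sigma)
\]
satisfies $\Phi\le0$ everywhere, $\Phi(\sigma,\sigma)=0$, and $\Phi(\theta,\sigma)<0$ whenever $\|\theta-\sigma\|_\infty\ge1/2$.
\end{lemma}

The second lets a piece choose its own weights from a priced list. Write $S[\wv]$ for a piece $S$ with its weights replaced by $\wv$.

\begin{lemma}\label{lem:menu}
Let $S$ be a left piece with vertex set $U$, and let $q\ge2$ and $B\ge1$ be integers. For $k\in[q]$, let $\wv^{(k)}\in\{0,\dots,B\}^U$ and $c_k\in\{-B,\dots,B\}$. There are a left piece $\hat S$ with integer weights and an integer $C$ such that, for every right piece $F$,
\[
\gamma(\hat S\bowtie F)=C+\max_\pi\Bigl\{\gamma\Bigl(S\Bigl[\sum_k\pi_k\wv^{(k)}\Bigr]\bowtie F\Bigr)-\sum_k\pi_kc_k\Bigr\},
\]
where $\pi$ ranges over probability vectors. Both $|\hat S|$ and $|C|$ are $O(B^2)$, with constants depending only on $|U|$ and $q$.
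\end{lemma}

Fix $N$ and apply Lemma~\ref{lem:compare} with $d=19N^2$. Let $K$ be a large integer. Implied constants below may depend on $N$ and the pattern, but not on $K$. Call a right piece \emph{small} if it has at most $N$ vertices and weights at most $K^{15N}$.

\emph{The parameter selected by a right piece.}
By compactness, there is a rational $\epsilon>0$ such that $\Phi(\theta,\sigma)<-\epsilon d$ whenever $\|\theta-\sigma\|_\infty\ge1/2$. For a right piece $F$, put
\[
f_F(\theta)=\gamma(S(\theta)\bowtie F)-\lambda(\theta).
\]
By Lemma~\ref{lem:basic}(b), $f_F$ is concave and is Lipschitz with a constant independent of $F$. It is also $1$-Lipschitz in each weight of $F$.

Let $m_F$ be the unique maximizer of $f_F(\theta)-\epsilon\|\theta\|^2$ on $D$, where $\|\cdot\|$ is the Euclidean norm. Compare $m_F$ with $m_F+x(\theta-m_F)$, use concavity, and let $x\downarrow0$. This gives
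\begin{equation}\label{eq:first}
f_F(m_F)-f_F(\theta)\ge2\epsilon\,m_F\cdot(m_F-\theta),\qquad\theta\in D.
\end{equation}
Adding two instances of \eqref{eq:first} yields
\begin{equation}\label{eq:holder}
\|m_F-m_{F'}\|^2\le\epsilon^{-1}\max_D|f_F-f_{F'}| .
\end{equation}

\emph{A parameter that no small piece selects.}
Round the weights of each small piece down to multiples of $K^{-3}$. This leaves $O(K^{15N^2+3N})=o(K^d)$ pieces. By \eqref{eq:holder}, it moves each $m_F$ by $O(K^{-3/2})$.

The grid $K^{-1}\mathbb Z^d\cap[-\frac12,\frac12]^d$ has at least $K^d$ points, and any point of $D$ is at distance less than $1/(2K)$ from at most one of them. Hence, for large $K$, some grid point $\theta_0$ satisfies $\|m_F-\theta_0\|\ge1/(3K)$ for all small $F$. Put
\[
\ell(\theta)=2\epsilon\,\theta_0\cdot\theta,\qquad g_F=f_F-\ell .
\]
By \eqref{eq:first}, $g_F(m_F)-g_F(\theta_0)\ge2\epsilon\|m_F-\theta_0\|^2$. Thus
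\begin{equation}\label{eq:small}
\max_D g_F\ge g_F(\theta_0)+\frac{2\epsilon}{9K^2}\qquad\text{for every small }F.
\end{equation}

\emph{A larger piece that selects it.}
The map $\sigma\mapsto m_{T(\sigma)}$ is continuous by \eqref{eq:holder}. The function $\Phi(\theta,\sigma)-\epsilon\|\theta\|^2$ is at least $-\epsilon d$ at $\theta=\sigma$, and is less than $-\epsilon d$ when $\|\theta-\sigma\|_\infty\ge1/2$. Hence $\|m_{T(\sigma)}-\sigma\|_\infty<1/2$.

It follows that $\sigma\mapsto\theta_0+\sigma-m_{T(\sigma)}$ maps $D$ continuously into itself. Brouwer's fixed point theorem gives $\sigma^*$ with $m_{T(\sigma^*)}=\theta_0$. By \eqref{eq:first}, $\theta_0$ maximizes $g_{T(\sigma^*)}$. Round $\sigma^*$ to a point $\sigma\in K^{-7}\mathbb Z^d\cap D$ and put $T=T(\sigma)$. Then
\begin{equation}\label{eq:large}
\max_D g_T\le g_T(\theta_0)+O(K^{-7}).
\end{equation}

\emph{Two price lists.}
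Let $\xi=K^{-3}$. For $b\in\{1-\xi,1\}$, define
\[
\Psi_b(F)=\max\{g_F(p\theta_0+(1-p)\theta)+\xi p:\ \theta\in D,\ 0\le p\le b\}.
\]
If $F$ is small, any choice with $p>1-\xi$ has value at most $g_F(\theta_0)+O(K^{-3})$. By \eqref{eq:small}, this is less than the best value with $p=0$. On the other hand, $\Psi_1(T)\ge g_T(\theta_0)+\xi$, whereas \eqref{eq:large} gives $\Psi_{1-\xi}(T)\le g_T(\theta_0)+\xi-K^{-6}+O(K^{-7})$. For large $K$, therefore,
\begin{equation}\label{eq:sep}
\Psi_1(F)=\Psi_{1-\xi}(F)\ \text{ for all small }F,\qquad\Psi_1(T)>\Psi_{1-\xi}(T).
\end{equation}

\emph{Realization by graphs.}
The pairs $(p\theta_0+(1-p)\theta,\,p)$ allowed in $\Psi_b$ form the part of height at most $b$ of the pyramid with base $D\times\{0\}$ and apex $(\theta_0,1)$. This set is the convex hull of the $q=2^{d+1}$ pairs with $p\in\{0,b\}$ and $\theta\in\{-1,1\}^d$, listed with repetitions if $b=1$. To each such pair $(\vartheta,p)$, assign the weights of $S(\vartheta)$ and the price $\lambda(\vartheta)+\ell(\vartheta)-\xi p$.

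These numbers, and the weights of $T$, are $O(1)$. They all become integers when multiplied by $\kappa=cK^7$, for a positive integer $c$ independent of $K$. Apply Lemma~\ref{lem:menu} to the multiplied data, with $B=O(K^7)$. Writing $\kappa F$ for $F$ with its weights multiplied by $\kappa$, we obtain pieces $\hat S_b$ and integers $C_b$ such that
\[
\beta(\hat S_b\bowtie\kappa F)=(|\hat S_b|-C_b)+\kappa|F|-\kappa\Psi_b(F)
\]
for every $F$. Here $|\hat S_b|$ and $|C_b|$ are $O(K^{14})$. An isolated unlabeled vertex of weight one adds one to $\beta$. By adding $O(K^{14})$ such vertices to one of the two pieces, we make the first term the same for both values of $b$.

Finally, in these two pieces and in $\kappa T$, replace each vertex of integer weight $w$ by $w$ pairwise nonadjacent copies of weight one, with the same neighbors and labels. By \eqref{eq:AK}, no broadcast rate changes. Call the results $L$, $L'$, and $F^*$. Together they have $n=O(K^{14})$ vertices, so $n\le K^{15}$ for large $K$. Every right piece with at most $N$ vertices and weights at most $n^N$ is then $\kappa F$ for a small $F$. Part (b) follows from \eqref{eq:sep}.

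\section{Concluding Remarks}\label{sec:end}

One auxiliary message suffices to decompose an index coding problem along a split or a one-way cut. Along any other pattern, no bounded number of auxiliary messages of polynomially bounded length suffices. We leave three questions open.
\begin{itemize}
\item Does Theorem~\ref{thm:dichotomy}(b) hold with no bound on the test weights? Our counting argument needs a bound, because unbounded weights might encode the description of a large graph.
\item Do small tests determine the effect of a piece approximately? The gap in \eqref{eq:sep} is tiny compared with the size of the pieces.
\item Which patterns admit a decomposition when the pieces are restricted, for example to undirected graphs or to graphs without unlabeled vertices? The pieces in part (b) are directed and have many unlabeled vertices.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

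\subsection{Networks with Several Rules per Node}

A \emph{network} is an ordered finite set of weighted nodes, with first node $x$ and last node $z$. Each node $v\ne x$ has $k_v\ge1$ \emph{rules}, each of which is a set of earlier nodes. The node $x$ has the single rule $\{z\}$, so $k_x=1$. A rule $J$ of $v$ expresses the requirement that $v$ be a function of $J$.

The \emph{graph} $\Gamma$ of the network has, for each node $v$, a bidirected clique $\mathcal K_v$ with one vertex of weight $w_v$ for each rule of $v$. The vertex for rule $J$ also sees all of $\mathcal K_u$ for every $u\in J$. The device is adapted from the reduction of groupcast to unicast index coding in \cite{MCJ}. Put
\[
\Lambda(\wv)=w_x+\sum_v(k_v-1)w_v .
\]
A \emph{polymatroid} is a monotone submodular set function $h$ with $h(\emptyset)=0$. We write $h(J|J')=h(J\cup J')-h(J')$, and define conditional mutual information $I_h$ as for entropies.

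\begin{lemma}\label{lem:network}
\begin{enumerate}
\item[(a)] $\gamma(\Gamma,\wv)\le\Lambda(\wv)$.
\item[(b)] If equality holds, there is a polymatroid $h$ on the nodes with $h(x)=w_x$, with $h(v)\le w_v$ for all $v$, and with $h(v|J)=0$ for every rule $J$ of $v$.
\item[(c)] Equality holds if, for some $k>0$ with $k\wv$ integral, there is a set of $2^{kw_x}$ words in $\prod_v\{0,1\}^{kw_v}$ on which every node is a function of each of its rules.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_v$ be one vertex of $\mathcal K_v$, let $Z_v=\mathcal K_v\setminus\{Y_v\}$, and let $Z=\bigcup_vZ_v$. By induction along the order, in any storage code the symbols on $\mathcal K_v$ are determined by those on $Y_x$ and on $Z_u$, $u\le v$. This gives (a).

For (b), take the uniform distributions on largest storage codes with lengths $\lceil k\wv\rceil$. Divide their entropy functions by $k$ and pass to a subsequential limit $g$. This is a polymatroid on the vertices of $\Gamma$. Each vertex has value at most its weight and is determined by the vertices it sees. Also $g(Y_x,Z)=\Lambda(\wv)$. Hence each of $Y_x$ and the sets $Z_v$ has value equal to its total weight, even when conditioned on all the others.

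Define $h(J)=g(\{Y_v:v\in J\}|Z)$. Then $h(x)=w_x$, $h(v)\le w_v$, and $h(x|z)=0$. Let $J$ be a rule of $v\ne x$, and let $W=\bigcup_{u\in J}\mathcal K_u$. One vertex of $\mathcal K_v$ is determined by $W$ and the rest of the clique, so $g(\mathcal K_v|W)\le(k_v-1)w_v$. Since $W$ is determined by $Y_x$ and the $Z_u$ with $u<v$, we also have $g(Z_v|W)\ge(k_v-1)w_v$. Thus $g(Y_v|W,Z_v)=0$, which gives $h(v|J)=0$.

For (c), take each given word $(y_v)$, and fill every $\mathcal K_v$ in all possible ways with symbols whose binary sum is $y_v$. Each vertex can compute $y_v$ from its rule, and then its own symbol from the rest of its clique. This is a storage code of size $2^{k\Lambda(\wv)}$, and Lemma~\ref{lem:basic} gives $\gamma(\Gamma,\wv)\ge\Lambda(\wv)$.
\end{proof}

\subsection{A Hierarchy of Correlated Bits}

The following step is taken from \cite[Lemma~2]{MM}. Let $A,B$ be uniform bits that differ with probability $p$. If $A=B$, set $(A',B')=(A,B)$. Otherwise, let $A'$ be a fresh uniform bit, and let $B'=A'$ with probability $p/2$ and $B'=1-A'$ with the remaining probability. Given $A$, the bits $A'\oplus A$ and $B'\oplus A$ are independent and $\mathrm{Bern}(p/2)$. The same holds with $B$ in place of $A$. Hence
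\[
I(A';B'|A)=I(A';B'|B)=0,
\]
and $A',B'$ are uniform bits that differ with probability $p(1-p/2)$. The sequence $p_0=1/2$, $p_{l+1}=p_l(1-p_l/2)$ decreases to zero.

Let $M=2d$, $\eta=1/(8(M+1))$, and $n_0=0$. For $i=1,\dots,M$ in turn, put
\[
\delta_i=2^{-n_{i-1}-3}\eta
\]
and choose an integer $n_i>n_{i-1}$ for which the binary entropy of $p_{n_i}$ is less than $\delta_i$. Let $\rho=\delta_M/8$, so that $8\rho\le\delta_i$ for all $i$.

Let $\Omega=\{a_l,b_l:0\le l\le n_M\}$. For each $j\in\{0,\dots,M\}$, define a joint distribution of bits indexed by $\Omega$ as follows. For $l>n_j$, the bits $a_l,b_l$ are zero. For $l=n_j$, they are independent and uniform. For $l<n_j$, the pair $(a_l,b_l)$ is obtained from $(a_{l+1},b_{l+1})$ by the step above. Let $H_j$ be the entropy function of this distribution. Then
\begin{gather}
I_{H_j}(a_l;b_l|a_{l+1})=I_{H_j}(a_l;b_l|b_{l+1})=0,\qquad0\le l<n_M,\label{eq:ci}\\
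H_j(a_l)=1\ \text{ if }l\le n_j,\qquad H_j(a_l)=0\ \text{ otherwise}.\label{eq:level}
\end{gather}
Moreover, the entropy of $a_0\oplus b_0$ is less than $\delta_i$ for all $1\le i\le j$.

\subsection{The Two Pieces}

The statement of Lemma~\ref{lem:compare} is symmetric in left and right, so assume that $\rk P\ge2$ and $Q\ne0$. Then $P$ has a nonsingular $2\times2$ submatrix. After renaming indices, $P_{11}=P_{22}=1$, $P_{21}=0$, and $Q_{11}=1$.

Consider the following network, with nodes listed in order. Here $J$ ranges over the nonempty subsets of $\Omega$ and $i$ over $[M]$. The nodes $u_J$ and $y_J$ serve to enforce a prescribed entropy function, an idea due to Chan and Grant \cite{CG}.
\begin{center}
\begin{tabular}{l|l}
Node & Rules\\\hline
$x$ & $\{z\}$\\
$u_J$, and $y_J$ for $|J|\ge2$ & $\{x\}$\\
$\omega\in\Omega\setminus\{a_0\}$ & $\{y_J\}$ for each $J\ni\omega$ with $|J|\ge2$\\
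$e_i$ & $\{b_0\}$\\
$r_i$ & $\{x\}$ if $P_{12}=0$, and $\{x,b_0\}$ if $P_{12}=1$\\
$c$ & $\{e_i,r_i\}$ for each $i$\\
$a_0$ & $\{c\}$, and $\{y_J\}$ for each $J\ni a_0$ with $|J|\ge2$\\
$z$ & $J\cup\{u_J\}$ for each $J$
\end{tabular}
\end{center}
For a singleton $J=\{\omega\}$, let $y_J$ denote the node $\omega$.

The right piece consists of the cliques of $e_i$, $r_i$, and $c$. The left piece consists of all the other cliques. On the left, give output label $1$ to $\mathcal K_{b_0}$, output label $2$ to $\mathcal K_x$, and input label $1$ to the vertex of $\mathcal K_{a_0}$ for the rule $\{c\}$. On the right, give input label $1$ to each $\mathcal K_{e_i}$, input label $2$ to each $\mathcal K_{r_i}$, and output label $1$ to $\mathcal K_c$. Joining the two pieces produces exactly the graph $\Gamma$ of the network.

For each $j\in\{0,\dots,M\}$, choose rational weights $\wv^j$ with
\begin{gather*}
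H_j(\Omega)-\rho<w^j_x=w^j_z<H_j(\Omega),\\
0<w^j_{y_J}-H_j(J)<\rho,\qquad 0<w^j_{u_J}-H_j(\Omega|J)<\rho,\\
w^j_c=1,\qquad(w^j_{e_i},w^j_{r_i})=\begin{cases}(1,\delta_i),&i\le j,\\(0,1+\delta_i),&i>j.\end{cases}
\end{gather*}
For $\theta\in D$, put $\tau_0=1$, $\tau_{M+1}=0$, and
\[
\tau_{2k-1}(\theta)=1-\frac{2k-1-\theta_k/2}{M+1},\qquad
\tau_{2k}(\theta)=1-\frac{2k+\theta_k/2}{M+1},\qquad k\in[d].
\]
The numbers $\pi_j(\theta)=\tau_j(\theta)-\tau_{j+1}(\theta)$, $0\le j\le M$, form a probability vector, and $\sum_{j\ge i}\pi_j=\tau_i$.

Let $S(\theta)$ be the left piece with the weights of $\sum_j\pi_j(\theta)\wv^j$, and let $T(\sigma)$ be the right piece with the weights of $\sum_j\pi_j(\sigma)\wv^j$. In particular, $e_i$ has weight $\tau_i(\sigma)$ and $r_i$ has weight $1-\tau_i(\sigma)+\delta_i$. Let $\lambda(\theta)$ and $\mu(\sigma)$ be the contributions of the left and right nodes to $\Lambda$. Lemma~\ref{lem:network}(a) gives $\Phi\le0$.

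\subsection{Equal Parameters}

Fix $j$, a small typicality parameter, and a large $k$ with $k\wv^j$ integral. Select $2^{kw_x^j}$ typical $k$-sequences of the $j$th distribution. For each of them, assign values to the nodes as follows.
\begin{itemize}
\item $x$ and $z$ hold the number of the sequence.
\item $y_J$ holds its $J$-components, and $u_J$ holds its number among the typical sequences with those components.
\item $c$ holds the $k$ bits $a_0^k$.
\item $(e_i,r_i)$ holds $(b_0^k,\,a_0^k\oplus b_0^k)$ if $i\le j$. If $i>j$, then $e_i$ is empty and $r_i$ holds $a_0^k$.
\end{itemize}
Every rule is obeyed. By the standard bounds on the sizes of typical sets \cite[Ch.~2]{EK} and the strict inequalities above, each node $v$ takes at most $2^{kw^j_v}$ values. Lemma~\ref{lem:network}(c) gives $\gamma(\Gamma,\wv^j)=\Lambda(\wv^j)$. Since $\gamma$ is concave and $\Lambda$ is a linear upper bound, equality extends to all convex combinations of the $\wv^j$. Thus $\Phi(\sigma,\sigma)=0$.

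\subsection{Distant Parameters}

Suppose that $\Phi(\theta,\sigma)=0$, and take $h$ from Lemma~\ref{lem:network}(b). Put $\bar H=\sum_j\pi_j(\theta)H_j$. For nonempty $J\subseteq\Omega$, the rules give $h(J)\le h(y_J)$ and $w_x=h(x)\le h(z)\le h(J)+h(u_J)$. Hence
\[
\bar H(J)-2\rho\le h(J)\le\bar H(J)+\rho .
\]
By \eqref{eq:ci}, it follows that $I_h(a_l;b_l|\omega)\le6\rho$ for $\omega\in\{a_{l+1},b_{l+1}\}$. By \eqref{eq:level}, $h(a_0)\ge1-2\rho$.

Fix $i\in[M]$ and write $e=e_i$. The node $a_0$ is determined by $c$, and hence by $(e,r_i)$. Therefore
\begin{equation}\label{eq:lower}
h(e)\ge h(a_0)-h(r_i)\ge\tau_i(\sigma)-\delta_i-2\rho .
\end{equation}
Also $h(e,a_0)\le h(e,r_i)\le1+\delta_i$, so $h(e|a_0)\le\delta_i+2\rho$. The rule of $e$ gives $h(e|b_0)=0$.

We now follow Romashchenko's argument \cite{Rom,MM}. Submodularity gives
\[
h(e,a_l|\omega)+h(e,b_l|\omega)\ge h(e|\omega)+h(a_l,b_l|\omega),
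\]
and consequently
\[
h(e|\omega)\le h(e|a_l)+h(e|b_l)+I_h(a_l;b_l|\omega).
\]
So $\Delta_l=\max\{h(e|a_l),h(e|b_l)\}$ satisfies $\Delta_0\le\delta_i+2\rho$ and $\Delta_{l+1}\le2\Delta_l+6\rho$. By induction, $\Delta_l\le2^l(\delta_i+8\rho)-6\rho$.

Take $l=n_{i-1}+1$. Then $\bar H(a_l)=\sum_{j\ge i}\pi_j(\theta)=\tau_i(\theta)$ by \eqref{eq:level}, and so
\[
h(e)\le h(a_l)+\Delta_l\le\tau_i(\theta)+2^l(\delta_i+8\rho).
\]
Together with \eqref{eq:lower}, this gives
\[
\tau_i(\sigma)-\tau_i(\theta)\le(2^l+1)(\delta_i+8\rho)\le2^{l+2}\delta_i=\eta .
\]
Applying this to $i=2k-1$ and $i=2k$ yields $|\sigma_k-\theta_k|\le2(M+1)\eta=1/4$ for every $k\in[d]$. Hence $\Phi(\theta,\sigma)<0$ whenever $\|\theta-\sigma\|_\infty\ge1/2$, and the lemma is proved.

\section{Proof of Lemma~\ref{lem:menu}}\label{app:menu}

Let $W$ be a nonempty set of vertices of a weighted graph $(G,\wv)$, and let $\mathbf 1_W$ be its indicator vector. To \emph{attach a clique to $W$} is to add a bidirected clique $\{v':v\in W\}$ of unit weights, together with the arcs $(v,v')$ and $(v',v)$ for $v\in W$. We claim that the resulting weighted graph $G'$ satisfies
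\begin{equation}\label{eq:attach}
\gamma(G')=|W|-1+\max\{t+\gamma(G,\wv-t\mathbf 1_W):\ 0\le t\le1,\ \wv-t\mathbf 1_W\ge0\}.
\end{equation}

For ``$\ge$'', divide the weights into $\wv-t\mathbf 1_W$ on $G$, weight $t$ on each two-cycle $vv'$, and weight $1-t$ on the clique. Superadditivity gives the lower bound $\gamma(G,\wv-t\mathbf 1_W)+|W|t+(|W|-1)(1-t)$, as required.

For ``$\le$'', let $X$ be uniform on a largest storage code for $G'$ with lengths $\lceil k\wv\rceil$ on $G$ and $k$ on the clique. Let $Z$ be the tuple of clique symbols, and put $t_k=(H(Z)-(|W|-1)k)^+\le k$. For $v\in W$, the symbol at $v'$ is determined by $X_v$ and the rest of $Z$. So $H(Z|X_v)\le(|W|-1)k$, and hence $I(X_v;Z)\ge t_k$. Thus $H(X_v|Z)\le\lceil kw_v\rceil-t_k$. By Lemma~\ref{lem:basic}(c),
\[
H(X)\le(|W|-1)k+t_k+\gamma(G,\lceil k\wv\rceil-t_k\mathbf 1_W).
\]
Divide by $k$ and pass to a subsequence along which $t_k/k$ converges. This proves \eqref{eq:attach}.

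We now construct $\hat S$. Give every vertex of $U$ weight $B$, and put $C_0=(|U|+2)B$ and $C_1=C_0+B$. For each $k\in[q]$, take a set $J_k$ of $C_0-c_k$ \emph{tokens}, these sets being disjoint. For each $v\in U$, assign $B-w_v^{(k)}$ of the tokens in $J_k$ to $v$, and leave the remaining tokens unassigned. This is possible because $|U|B<|J_k|$. Note also that $|J_k|\le C_1$.

A \emph{flower} consists of a hub of weight $q-1$, one vertex of weight one for each token, and, for each $k$, a directed cycle through the hub and the vertices of $J_k$. Suppose that the weight of each token $j$ is lowered to $1-t_j\ge0$, and put $\pi_k=\max_{j\in J_k}t_j$. Then the flower has
\[
\gamma=\min\Bigl\{q-1,\sum_k(1-\pi_k)\Bigr\}=q-1-\Bigl(\sum_k\pi_k-1\Bigr)^+ .
\]
The upper bound holds because the hub meets all cycles, and so does a choice of one lightest vertex from each $J_k$. The lower bound follows by dividing the weight of the hub among the cycles.

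Add $C_1$ disjoint flowers to $S$. Then, for each token, attach a clique to the set consisting of its $C_1$ flower vertices and the vertex of $U$ to which it is assigned, if there is one. All new vertices are unlabeled. The resulting piece $\hat S$ has integer weights and total weight $O(B^2)$.

Apply \eqref{eq:attach} to $\hat S\bowtie F$ once for each token, and use additivity over the flowers. Up to an integer constant of size $O(B^2)$ that does not depend on $F$, the value $\gamma(\hat S\bowtie F)$ equals the maximum of
\begin{equation}\label{eq:lp}
\sum_jt_j+\gamma(S[\wv(t)]\bowtie F)-C_1\Bigl(\sum_k\pi_k-1\Bigr)^+ .
\end{equation}
Here $w_v(t)$ is $B$ minus the sum of $t_j$ over the tokens assigned to $v$, and the maximum is over $0\le t_j\le1$ with $\wv(t)\ge0$.

Suppose that $\sum_k\pi_k>1$. For $0<x\le\min\{\pi_k,\sum_l\pi_l-1\}$, cap the $t_j$, $j\in J_k$, at $\pi_k-x$. The first term of \eqref{eq:lp} loses at most $|J_k|x\le C_1x$, the second does not decrease, and the third gains $C_1x$. Treating each $k$ in turn, we may therefore assume that $\sum_k\pi_k\le1$.

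Now choose a probability vector $\pi'\ge\pi$ and raise $t_j$ to $\pi'_k$ for all $j\in J_k$ and all $k$. Then $\wv(t)=\sum_k\pi'_k\wv^{(k)}\ge0$. The value of \eqref{eq:lp} does not decrease, because $\gamma$ is $1$-Lipschitz in each weight and each token is assigned to at most one vertex. At such a point, \eqref{eq:lp} equals
\[
C_0-\sum_k\pi'_kc_k+\gamma\Bigl(S\Bigl[\sum_k\pi'_k\wv^{(k)}\Bigr]\bowtie F\Bigr).
\]
Every probability vector $\pi'$ gives a feasible point of this form. This proves the lemma.

\end{document}
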